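\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ca}{\mathcal}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Limits without a boundary curvature bound]{Limits of manifolds with boundary\\ without a curvature bound on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact Riemannian manifolds whose sectional curvature and second fundamental form are bounded below, with no assumption on the intrinsic curvature of the boundary. When the boundary does not collapse, we prove a scale-invariant integral bound for the second fundamental form. It follows that the family is precompact, that it has finitely many homotopy types, and that all its blow-up limits are nonnegatively curved Alexandrov spaces. In dimension three, the integral bound, the precompactness and the Alexandrov property hold with no non-collapsing assumption. In higher dimensions, a lower bound for the total volume does not give finiteness of topological types.
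\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A convergence theorem for manifolds with boundary needs some control of the boundary. The work of Gromov \cite{Gr} and Alexander--Bishop \cite{AB} on thin manifolds uses two-sided curvature bounds. Kodani \cite{Ko} and Anderson--Katsuda--Kurylev--Lassas--Taylor \cite{AKKLT} bound injectivity radii as well. Recently Bormann and Tewodrose \cite{BT} obtained precompactness from a Dynkin condition for the Neumann heat kernel.

Under a lower sectional curvature bound, the basic tool is due to Wong \cite{Wo}. He attaches a warped cylinder to $\pa M$ and obtains an Alexandrov space. With this extension, Yamaguchi and Zhang \cite{YZ0,YZ1,YZ2} developed a structure theory for the limits of manifolds satisfying
\begin{equation}\label{eq:YZ}
K_M\ge\kappa,\qquad \Pi_{\pa M}\ge-\lambda,\qquad K_{\pa M}\ge\kappa',
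\end{equation}
where $\Pi$ is the second fundamental form. The last condition in \eqref{eq:YZ} is what bounds the curvature of the cylinder. It does not follow from the first two. It fails for Euclidean domains as soon as a rounded convex edge runs along a concave face.

The purpose of this paper is to work without that condition. After rescaling, we consider the family $\ca M(n,D)$ of compact connected $n$-manifolds with nonempty boundary, $n\ge3$, such that
\[
K_M\ge-1,\qquad \Pi_{\pa M}\ge-1,\qquad {\rm diam}\,M\le D .
\]
Let $B(x,t)$ denote an intrinsic ball of $\pa M$. We write $\ca M(n,D,v)$ for the subfamily with \emph{non-collapsed boundary}:
\begin{equation}\label{eq:NC}
\vol B(x,t)\ge vt^{n-1}\qquad(x\in\pa M,\ 0<t\le1).
\end{equation}
Up to scaling, such a family contains all manifolds satisfying \eqref{eq:YZ} with a given upper diameter bound and lower volume bound, by volume comparison in Wong's extension. Condition \eqref{eq:NC} allows $M$ to be arbitrarily thin, so the wild boundary singularities found in \cite{YZ1} still occur.

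\begin{ex}
The $\e$-neighborhoods in $\R^3$ of the planar annulus $\{2\le|x|\le3\}$, slightly smoothed, lie in one family $\ca M(3,D,v)$. Their boundaries converge to the double of the annulus, where geodesics branch. Thus the boundaries have no common lower Ricci curvature bound. One can also thicken these domains over any open set away from the two circles.
\end{ex}

\head{An a priori estimate.} Our main result is the following.

\begin{thm}\label{thm:est}
For $M\in\ca M(n,D,v)$, $x\in\pa M$ and $0<t\le1$,
\[
\int_{B(x,t)}|\Pi|\le C(n,v)\,t^{n-2}.
\]
\end{thm}

The exponent is optimal, as a rounded edge shows.

\head{Infinitesimal structure and stability.} By the Gauss equation, the negative part of $K_{\pa M}$ obeys the same bound. It therefore disappears under blow-up.

\begin{thm}\label{thm:blow}
Let $M_i\in\ca M(n,D,v)$, $x_i\in M_i$ and $s_i\to0$. After passing to a subsequence, we have the following.
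\begin{enumerate}
\item $(M_i/s_i,x_i)$ converges to a nonnegatively curved Alexandrov space of dimension $n$ or $n-1$.
\item If $x_i\in\pa M_i$, then $(\pa M_i/s_i,x_i)$, with the intrinsic metric, converges to a nonnegatively curved Alexandrov space of dimension $n-1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item $\ca M(n,D,v)$ is Gromov--Hausdorff precompact. The volume and the number of components of $\pa M$ are uniformly bounded.
\item The pairs $(M,\pa M)$ have finitely many homotopy types. If $M_i\to N$ in this family, then $M_i$ is homotopy equivalent to $N$ for large $i$.
\item Every tangent cone of $N$ is a nonnegatively curved metric cone. Near each point, either $N$ is a Lipschitz conformal deformation of an $n$-dimensional Alexandrov space, or every tangent cone at the point has the form $T$ or $T/\iota$. Here $T$ is a tangent cone of the intrinsic limit $C_0$ of $\pa M_i$, and $\iota$ is a nontrivial isometric involution.
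\end{enumerate}
\end{cor}

Under \eqref{eq:YZ}, the corresponding results are in \cite{Wo}, \cite{YZ2} and \cite[Theorems 1.1, 1.2]{YZ1}.

\head{The role of non-collapsing.} In dimension three, \eqref{eq:NC} can be dropped too.

\begin{thm}\label{thm:three}
The whole family $\ca M(3,D)$ is precompact, and all its blow-up limits are nonnegatively curved Alexandrov spaces. Theorem \ref{thm:est} holds in this family with an absolute constant. The area, the total mean curvature and the total Betti number of $\pa M$ are bounded in terms of $D$.
\end{thm}

In higher dimensions, Wong's finiteness theorem becomes false if the bound on $K_{\pa M}$ is simply deleted.

\begin{thm}\label{thm:ex}
For each $n\ge4$ there are $D$ and a sequence $M_k\in\ca M(n,D)$ with $\inf\vol M_k>0$ such that the groups $\pi_1(\pa M_k)$ are pairwise non-isomorphic.
\end{thm}

\begin{rem}
We do not settle the case of collapsing boundaries for $n\ge4$, which \cite{YZ1} does cover under \eqref{eq:YZ}. We also do not prove uniqueness of tangent cones in the second case of Corollary \ref{cor:main}(3), or finiteness of homeomorphism types.
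\end{rem}

\head{Basic strategy.} We do not extend $M$ globally. A point at depth $\rho$ has a neighborhood of size $\sqrt\rho$ in which a conformal change makes the boundary convex. This scale has no lower bound, and the problem is to get past it. At larger scales the boundary consists of two almost parallel sheets which meet along a \emph{fold set}. On the sheets, $\Pi$ is controlled by the Hessian of their distance. Theorem \ref{thm:est} thus reduces to an $(n-2)$-dimensional packing estimate for the fold set.

To prove that estimate, we take a distance function on $\pa M$ and form the minimum of its values on the two sheets. The result is almost superharmonic. On average it has a definite concave kink along the fold, and the divergence theorem bounds the total kink. The argument needs comparison geometry on $\pa M$. That is supplied by the estimate being proved, and a continuity argument in the scale closes the circle.

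Sections \ref{sec:model}--\ref{sec:parallel} treat the local geometry. Section \ref{sec:alex} describes blow-up limits, and Section \ref{sec:fold}, the key section, proves Theorem \ref{thm:est}. Theorem \ref{thm:blow} and Corollary \ref{cor:main} are proved in Section \ref{sec:limit}, and Theorems \ref{thm:three} and \ref{thm:ex} in Section \ref{sec:collapse}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notations and conventions}
\begin{itemize}
\item $\Sigma=\pa M$ and $m=n-1$. The outward unit normal is $\nu$, and $\Pi>0$ for a Euclidean ball.
\item $|x,y|$ and $B^M$ refer to the distance of $M$, and $\rho=|\cdot,\Sigma|$. The symbols $d(x,y)$ and $B$ refer to the intrinsic distance of $\Sigma$, which is infinite between components.
\item $C,c$ are positive constants depending only on $n$ and $v$, unless otherwise stated.
\item Upper bounds for Hessians and Laplacians are meant in the barrier sense. They then hold for distributions too.
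\item $\mathrm{CBB}(0)$ means curvature $\ge0$ in the sense of Alexandrov.
\end{itemize}

\subsection{Manifolds with boundary}
Put $A=\Pi+g\ge0$ and $V=m\tr A$. For orthonormal $\xi,\xi'$ the Gauss equation gives
\begin{equation}\label{eq:gauss}
K_\Sigma(\xi,\xi')\ge-A(\xi,\xi)-A(\xi',\xi'),\qquad \Ric_\Sigma\ge-Vg .
\end{equation}
Comparison with a horosphere gives $\Hess\rho\le g$. A shortest path of $M$ which reaches $\Sigma$ transversally must end there. We smooth functions by Riemannian convolution \cite{GW}. It preserves upper Hessian bounds and convex gradient constraints, up to arbitrarily small errors.

\subsection{Alexandrov spaces}
We use the standard theory \cite{BGP,Per,P3}, including its local form (see \cite{LN}). In particular, non-collapsed convergence preserves volume and the absence of boundary, and doubling preserves the curvature bound. In dimension $m$, the interior singular points and the boundary points which are singular in the double form a set of Hausdorff dimension $\le m-2$. We also need three deeper results.

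\begin{thm}[\cite{P1}]\label{thm:P1}
In a complete $n$-manifold without boundary with $K\ge-1$, the integral of the scalar curvature over a unit ball is at most $C(n)$.
\end{thm}

\begin{thm}[\cite{P2}, \cite{Li}]\label{thm:glob}
Let $U$ be a finite-dimensional length space which is locally $\mathrm{CBB}(0)$. Suppose each point is joined to every point, or merely to almost every point, by a shortest path in $U$. Then the completion of $U$ is $\mathrm{CBB}(0)$.
\end{thm}

\begin{thm}[see \cite{FMY}]\label{thm:contr}
If a $k$-dimensional $\mathrm{CBB}(0)$ space has $\vol B(p,t)\ge vt^k$ for all $p,t$, then each $B(p,t)$ contracts inside $B(p,C(k,v)t)$.
\end{thm}

\subsection{Weighted Ricci curvature}
Let $\Ric_{m+1}$ be the Bakry--\'Emery tensor of effective dimension $m+1$. Under a lower bound for it, we have the usual comparison, gradient and Gaussian heat kernel estimates \cite{WW,JLZ}. We also have cutoff functions with scale-invariant bounds for the gradient and the Laplacian \cite{MN}. If the lower bounds tend to $0$ on balls of radii tending to $\infty$, the limits are $\mathrm{RCD}(0,m+1)$ spaces. These satisfy the strong minimum principle and are non-branching \cite{De}. If uniformly Lipschitz functions with uniformly bounded Laplacians converge, their Laplacians converge weakly \cite{AH}.

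\section{Local convex models}\label{sec:model}

Sections \ref{sec:model}--\ref{sec:parallel} do not use \eqref{eq:NC}. Define
\[
R(x)=\max_{z\in M}\Bigl(\tfrac1{10}\sqrt{\min\{\rho(z),1\}}-2|x,z|\Bigr).
\]
This function is positive and $2$-Lipschitz, and
\begin{equation}\label{eq:depth}
\min\{\rho,1\}\le100R^2 .
\end{equation}
Conformal convexification of a boundary was used by Wang \cite{Wa} and Lierl--Sturm \cite{LS}. We need a local form of it.

\begin{lem}\label{lem:model}
Let $x\in M$ and $R=R(x)$. There are an open set $\Omega\supset B^M(x,R/8)$ and a smooth function $u$ on $\Omega$ such that
\begin{enumerate}
\item $u(x)=0$, and $|\nabla u|\le C/R$ on $B^M(x,R/8)$;
\item $(\Omega,e^{2u}g)$ is complete and has curvature $\ge-C/R^2$;
\item $\pa_\nu u\ge2$ on $\Omega\cap\Sigma$, so the boundary is strictly convex.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ realize $R(x)$ and put $a=\frac1{10}\sqrt{\min\{\rho(z),1\}}$. Then $a\ge R$ and $|x,z|\le a/2$. Suppose a shortest path $\gamma$ from $z$ first meets $\Sigma$ at time $l\le a$. Since $\rho(\gamma(t))-t^2/2$ is concave,
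\[
l\,\langle\gamma'(l),\nu\rangle\ge\rho(z)-l^2/2\ge99a^2 .
\]
Hence $\gamma$ ends at time $l$. Second variation along these paths shows that $P=|z,\cdot|^2/2$ satisfies $\Hess P\le2g$ in $B^M(z,a)$. By compactness, its outward derivative is at least $98a^2$ almost everywhere near $\Sigma$.

Compose $P$ with an embedding, $C^2$-close to the identity, which pushes $M$ into its interior, and smooth the result. On $B^M(z,0.9a)$ we get a smooth function, again called $P$, with $\Hess P\le3g$, $|\nabla P|\le2a$ and $\pa_\nu P\ge90a^2$. Adding a small constant, we make $a^2/3$ a regular value of both $P$ and $P|_\Sigma$.

Let $\Omega$ be the component of $\{P<a^2/3\}$ containing $z$, and let $u=-\log(1-3P/a^2)$. The new sectional curvatures are at least
\[
e^{-2u}\bigl(-1-\Hess u(\xi,\xi)-\Hess u(\xi',\xi')-|\nabla u|^2\bigr)\ge-C/a^2 .
\]
The new second fundamental form is $e^u(\Pi+\pa_\nu u\,g)$. The metric is complete because $e^{-u}$ is Lipschitz and vanishes on the frontier of $\Omega$. Finally $e^u\le3$ on $B^M(x,R/8)$, and we subtract $u(x)$.
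\end{proof}

We call $(\Omega,e^{2u}g)$ the \emph{model} at $x$. Attaching the product $\pa\Omega\times[0,\infty)$ gives the \emph{extended model} $Y$. It is an Alexandrov space without boundary, of curvature $\ge-C/R^2$ \cite{Kos}, and $\Omega$ is a $1$-Lipschitz retract of it.

\begin{lem}\label{lem:small}
If $x\in\Sigma$ and $s\le R(x)/20$, then $\int_{B(x,s)}V\le Cs^{m-1}$.
\end{lem}

\begin{proof}
Let $\rho'$ be the distance to the boundary in the model, and $H'$ the mean curvature. Then $V\le CH'$ on $B(x,s)$. The model is conformally compact, so $\rho'$ is smooth and concave on a collar of positive width.

Take a concave nondecreasing function $\theta$, smooth on $(0,\infty)$, equal to $\sqrt t$ near $0$ and constant on $[1,\infty)$. For small $\e$, the set $\{(y,t):|t|=\e\theta(\rho'(y)/\e)\}$ is a smooth complete convex hypersurface of $\Omega\times\R$ without boundary. It has curvature $\ge-C/R^2$.

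Over the collar its scalar curvature is at least $2k\cos\alpha\,(H'+o(1))-C/R^2$. Here $k$ is the curvature of the profile curve, and $\alpha\in[-\pi/2,\pi/2]$ is its normal angle. Along the profile, $\int k\cos\alpha=2$. Apply Theorem \ref{thm:P1} at scale $s$ and let $\e\to0$.
\end{proof}

\section{Isometric involutions}\label{sec:inv}

The next lemma is essentially due to Yamaguchi and Zhang \cite{YZ0,YZ1}. We include a proof of the pointed form that we need.

\begin{lem}\label{lem:inv}
Let $x_i\in\Sigma_i$ and $s_i/R(x_i)\to0$. Suppose $\rho/s_i\to0$ uniformly on bounded subsets of $(M_i/s_i,x_i)$. Then, for a subsequence, $M_i/s_i$ converges to a space $X$, and the intrinsic boundaries converge to a space $Z$ with one or two components, each $\mathrm{CBB}(0)$. There is an isometric involution $\iota$ of $Z$ such that the inclusions converge to the quotient map $\eta:Z\to Z/\iota=X$. If $\dim Z=m$, then $\iota\ne{\rm id}$.
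\end{lem}

\begin{proof}
The conformal factors tend to $1$. The extended models converge to a $\mathrm{CBB}(0)$ space $Y=X\cup_\eta(Z\times[0,\infty))$, where $\eta$ is proper, surjective and $1$-Lipschitz. The height is linear along geodesics outside $X$, so shortest paths between points of $X$ stay in $X$.

If $\eta(p)=\eta(q)$ and $p\ne q$, then $(p,t)$ and $(q,t)$ are at distance $2t$ for small $t$. Thus two vertical directions at one point are opposite, and each fiber of $\eta$ has at most two points.

We claim that a geodesic in $X$ is orthogonal to each vertical direction at its initial point $x$. The angles are $\ge\pi/2$, which settles the case of two vertical directions. Suppose there is only one, and the angle exceeds $\pi/2$. Vertical rays at nearby points of the geodesic converge to the ray at $x$. By semicontinuity they make an obtuse angle with the forward direction. They therefore make an acute angle with the backward direction, which is impossible.

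A shortest path from $(p,t)$ first meets $X$ at an acute angle with a vertical direction. By the claim it cannot continue inside $X$. So the distance from $(p,t)$ to $x\in X$ is $(t^2+d(p,\eta^{-1}x)^2)^{1/2}$, and
\[
|\eta(p),x|=d(p,\eta^{-1}x).
\]
Let $\iota$ exchange the points of each fiber. The last identity gives $d(\iota p,\iota q)\le d(p,q)$ for all $q$ if $\iota p=p$, and for $d(p,q)<d(p,\iota p)/4$ otherwise. Hence $\iota$ does not increase lengths. Being an involution, it is an isometry, and $X=Z/\iota$.

If $\iota={\rm id}$, then $Y=Z\times[0,\infty)$ has boundary. This is impossible when $\dim Y=n$.
\end{proof}

Put $r=R^{3/2}$, so that $R^2\ll r\ll R$ when $R$ is small.

\begin{defn}
For $x\in\Sigma$, choose a point $x^*\in\Sigma$ maximizing
\[
y\mapsto\min\{d(x,y),10r(x)\}-2|x,y| .
\]
We call $x$ a \emph{parallel point} if $d(x,x^*)\ge10r(x)$, and a \emph{fold point} otherwise.
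\end{defn}

By \eqref{eq:depth}, Lemma \ref{lem:inv} applies with $s_i=r(x_i)$ whenever $R(x_i)\to0$. In the limit, the corresponding function for $p\in Z$ has the unique maximum point $\iota p$. Hence $*$ converges to $\iota$. Write $\tau$ for quantities which tend to $0$ uniformly with $R(x)$, and $r=r(x)$. For $y\in\Sigma$ we obtain
\begin{equation}\label{eq:star}
\begin{aligned}
&|x,x^*|+d(x,x^{**})\le\tau r,\\
&|d(x^*,y^*)-d(x,y)|\le\tau r&&\text{if }d(x,y)\le10r,\\
&\bigl||x,y|-\min\{d(x,y),d(x^*,y)\}\bigr|\le\tau r&&\text{if }|x,y|\le10r .
\end{aligned}
\end{equation}

The involution survives at larger scales, where no model is available.

\begin{lem}\label{lem:chain}
Let $x_i\in\Sigma_i$, $s_i\to0$ and $r(x_i)/s_i\to0$. Suppose $\Sigma_i/s_i$, based at $x_i$ and $x_i^*$, converges to a proper space $Z$. (It has two components if $d(x_i,x_i^*)/s_i\to\infty$.) Then, for a subsequence, $*$ converges to an isometric involution $\iota$ of $Z$, and $(M_i/s_i,x_i)\to Z/\iota$.
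\end{lem}

\begin{proof}
On bounded sets we have $R\to0$ and $r/s_i\to0$. Divide a path of $\Sigma_i$ into pieces of length comparable to $r$ and sum the second inequality of \eqref{eq:star}. This gives $d(x^*,y^*)\le(1+\tau)d(x,y)+o(s_i)$, and hence the involution $\iota$.

Next divide a shortest path of $M_i$ between $x,y\in\Sigma_i$ in the same way. By \eqref{eq:depth}, moving each division point by at most $\tau r$ gives points $y_k\in\Sigma_i$. Start from $\tilde y_0=x$. The third inequality gives successively $\tilde y_k\in\{y_k,y_k^*\}$ with $d(\tilde y_{k-1},\tilde y_k)\le|y_{k-1},y_k|+\tau r$. Thus
\[
\min\{d(x,y),d(x,y^*)\}\le(1+\tau)|x,y|+o(s_i).
\]
The reverse estimate follows from $|y,y^*|\le\tau r$.
\end{proof}

\section{Geometry of almost parallel sheets}\label{sec:parallel}

In this section $R$ is smaller than a dimensional constant. For a parallel point $x$, we call the closed balls $S=B(x,3r)$ and $S'=B(x^*,3r)$ the two \emph{sheets}. They play the role of the almost parallel domains of \cite{YZ1}, but we need estimates with a rate. By \eqref{eq:star}, the sheets cover $\Sigma\cap B^M(x,2r)$, and each point of $B^M(x,2r)$ is within $\tau r$ of both.

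\begin{lem}\label{lem:chord}
Let $\sigma\subset B^M(x,r/20)$ be a shortest path of length $0<l\le cr$ with ends on $\Sigma$. Suppose its angle $\beta$ with the normal at one end is at most $1/10$. Then $\sigma$ joins the two sheets and is otherwise disjoint from $\Sigma$. Moreover $l\le CR^2$, and the angle $\beta'$ at the other end satisfies
\[
|\cos\beta'-\cos\beta|\le CR^{1/4}.
\]
\end{lem}

\begin{proof}
In the extended model, let $b$ and $b'$ be the distances from $S\times\{r\}$ and $S'\times\{r\}$. They are $C/r$-concave on $B^Y(x,r/2)$. On the part of this ball in $M$, the functions $b-r$ and $b'-r$ are the model distances to $S$ and $S'$. On the whole ball,
\[
2r\le b+b'\le(2+\theta)r,\qquad\theta=\tau .
\]
Follow quasigeodesics of length $\sqrt\theta\,r$ in all directions. Semiconcavity then bounds all directional derivatives of $b+b'$ from below by $-C\sqrt\theta$. So $b+b'$ is $C\sqrt\theta$-Lipschitz on $B^Y(x,r/4)$.

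For the moment allow $\sigma\subset B^M(x,r/5)$, starting on $S$, say. Until it returns to $\Sigma$ it is a $g$-geodesic, along which $b$ and $b'$ are $C/r$-concave. Their derivatives almost decrease and have almost zero sum. They therefore equal $\cos\beta$ and $-\cos\beta$, up to an error
\begin{equation}\label{eq:err}
C(\sqrt\theta+l/r+r/R).
\end{equation}
Hence $\sigma$ returns to $\Sigma$ on $S'$, transversally, and ends there. The quantity $|\cos\beta'-\cos\beta|$ is bounded by \eqref{eq:err}. At the midpoint both $b-r$ and $b'-r$ are at least $l/3$, so $l\le CR^2$ by \eqref{eq:depth}.

Now apply this to the shortest paths from points of one sheet to the other sheet. Together with \eqref{eq:depth}, it shows that on $B^Y(x,r/8)$ we may take $\theta=CR^2/r=CR^{1/2}$. Repeating the argument there, we bound \eqref{eq:err} by $CR^{1/4}$.
\end{proof}

We record the second variation along such a path. Let it run from $y$, with angle $\beta$, to $y'$, with angle $\beta'$. Define $\Theta:T_{y'}\Sigma\to T_y\Sigma$ by requiring that the components of $\xi$ and $\Theta\xi$ orthogonal to $\sigma$ be parallel along $\sigma$. The singular values of $\Theta$ lie between $\cos\beta'$ and $1/\cos\beta$. Move the ends along geodesics of $\Sigma$ with velocities $\xi$ and $\Theta\xi$. By transversality the varied paths stay in $M$, and
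\begin{equation}\label{eq:second}
l''\le l|\xi|^2-\cos\beta'\,\Pi(\xi,\xi)-\cos\beta\,\Pi(\Theta\xi,\Theta\xi)
\le C|\xi|^2-\tfrac12A(\xi,\xi).
\end{equation}

\begin{lem}\label{lem:width}
On an open set of parallel points, the width $w(x)=|x,S'|$ is locally $1$-Lipschitz and satisfies
\[
w\le CR^2,\qquad \Hess_\Sigma w\le Cg-\tfrac12A .
\]
On each relatively compact open subset there is a smooth $u$ with $|u|\le CR^2$ and $|\nabla u|\le3$ such that $g'=e^{2u}g_\Sigma$ has sectional curvature $\ge-C$.
\end{lem}

\begin{proof}
By \eqref{eq:star}, the nearest points of $S'$ lie in $B(x^*,\tau r)$. So locally $w$ is the distance from a fixed set, and Lemma \ref{lem:chord} and \eqref{eq:second} apply with $\beta=0$. Smoothing $2w$ gives $u$ with $\Hess u\le Cg-A$. In the conformal change formula, this cancels the negative terms of \eqref{eq:gauss}.
\end{proof}

Let $f:\Sigma\to\R$ be $30$-Lipschitz. Put $\Lambda_0=600$ and
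\[
\hat f(x)=\min\{f(y)+\Lambda_0|x,y| : y\in\Sigma,\ |x,y|\le r(x)\}.
\]
Compare a minimum point with $x$ and $x^*$, using \eqref{eq:star}. It lies within intrinsic distance $\tau r$ of one of them. Hence $\hat f$ is locally $\Lambda_0$-Lipschitz, and
\begin{equation}\label{eq:hat}
|\hat f(x)-\min\{f(x),f(x^*)\}|\le\tau r .
\end{equation}
This holds at fold points as well. The next lemma carries Laplacian bounds from one sheet to the other.

\begin{lem}\label{lem:transfer}
Suppose $\Delta f\le E$ on $\Sigma$, where $E\ge0$. Let $s$ be small, and let $B(x_0,4s)$ consist of parallel points with $R^{5/4}\le2s$. Then on $B(x_0,2s)$ the function $\hat f$ differs by at most $Cs^{6/5}$ from a function whose Laplacian is at most $C(E+s^{-4/5})$.
\end{lem}

\begin{proof}
For $\Lambda\ge\Lambda_0$ put $f_\Lambda(x)=\min_{y\in S'}(f(y)+\Lambda|x,y|)$. The minimum points again lie in $B(x^*,\tau r)$. At such a point, first variation gives $\sin\beta\le30/\Lambda$, so Lemma \ref{lem:chord} applies. It applies in the same way to a minimum point $y\neq x$ in the definition of $\hat f$, and shows that $y\notin S$. Therefore
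\[
\hat f=\min\{f,f_{\Lambda_0}\},\qquad 0\le f_\Lambda-f_{\Lambda_0}\le C\Lambda R^2 .
\]
Take $\Lambda=\Lambda_0s^{-1/10}$ and $a=s^{6/5}$, so that $\Lambda R^2\le Ca$. Let $d'$ be the distance of the metric $g'$ from Lemma \ref{lem:width}, and set
\[
G(x)=\min_{d(x_0,x')\le3s}\Bigl(f_\Lambda(x')+\frac{d'(x,x')^2}{2a}\Bigr).
\]
Since $f_{\Lambda_0}$ is $\Lambda_0$-Lipschitz, the minimum points satisfy $d'(x,x')\le Ca$. Thus $|\nabla G|\le C$ and $|G-f_{\Lambda_0}|\le Ca$.

Fix $x$ and minimum points $x'$ and $y$. By Lemma \ref{lem:chord}, the singular values of $\Theta:(T_{x'}\Sigma,g')\to(T_y\Sigma,g)$ are $1+O(s^{1/5})$. Let $O$ be the orthogonal factor of $\Theta$. Identify $T_x\Sigma$ with $T_{x'}\Sigma$ by $g'$-parallel transport.

For a unit vector $\xi$, move $x$ and $x'$ along $g'$-geodesics with velocities $\xi$ and $\Theta^{-1}O\xi$. Move $y$ along a $g$-geodesic with velocity $O\xi$. Then $G$ is supported from above by
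\[
f(y)+\Lambda|x',y|+d'(x,x')^2/2a .
\]
The last term has second derivative at most $C(s^{2/5}+a^2)/a\le Cs^{-4/5}$. By \eqref{eq:second} and $|\nabla u|\le3$, the middle term contributes at most $C\Lambda$. Since $O$ is an isometry, the first term contributes at most $E$ after summing over an orthonormal basis.

So $\Delta_{g'}G\le E+Cs^{-4/5}$. As $|\nabla G|\le C$, we get $\Delta G\le C(E+s^{-4/5})$. The required function is $\min\{f,G\}$.
\end{proof}

\section{Alexandrov structure of blow-up limits}\label{sec:alex}

\begin{defn}\label{def:control}
A ball $B(o,t)\subset\Sigma$ is \emph{$\delta$-controlled} if $t\le\delta$ and the following hold on $B(o,100t)$. Balls of radius $s\le t$ centered there have volume $\ge vs^m$. There is a smooth $h$ with $|h|\le\delta$ such that the metric $\bar g=e^{2h}g$ and the measure $\mu=e^{2h}\vol$ satisfy:
\begin{enumerate}
\item $\Ric_{m+1}\ge-\delta t^{-2}\bar g$;
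\item the density $J$ of $\mu$ in polar coordinates, along any $\bar g$-shortest path, obeys $J(s')/s'^{\,m-1}\le(1+\delta)J(s)/s^{m-1}$ for $s<s'$.
\end{enumerate}
\end{defn}

The Laplacian of $(\bar g,\mu)$ is $L=e^{-2h}\Delta$. So bounds for $L$ and for $\Delta$ are interchangeable.

\begin{prop}\label{prop:alex}
Let $x_i\in\Sigma_i$ and $r(x_i)\ll s_i\ll t_i$. Suppose each of $x_i,x_i^*$ lies within $10t_i$ of the center of a $\delta_i$-controlled ball of radius $t_i$, where $\delta_i\to0$. Then Lemma \ref{lem:chain} applies to a subsequence. The components of $Z$ are $m$-dimensional $\mathrm{CBB}(0)$ spaces, the limit measure is $\ca H^m$, and the fixed point set $\ca F$ of $\iota$ has measure zero.
\end{prop}

\begin{proof}
The components of $(Z,\mu)$ are $\mathrm{RCD}(0,m+1)$ spaces with
\begin{equation}\label{eq:ahlfors}
vs^m\le\mu(B(p,s))\le\omega_ms^m,
\end{equation}
where $\omega_m$ is the volume of the Euclidean unit ball. Near a point outside $\ca F$, all approximating points are parallel. By Lemma \ref{lem:width}, $Z\setminus\ca F$ is locally a non-collapsed limit of manifolds of almost nonnegative curvature. So it is locally $\mathrm{CBB}(0)$ without boundary, and $\mu=\ca H^m$ there. In Steps 1 and 2 we assume $\iota\ne{\rm id}$.

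\emph{Step 1: $X=Z/\iota$ is $\mathrm{CBB}(0)$.} Since $Z$ is non-branching, $\ca F$ has no interior. We regard $\ca F$ also as a subset of $X$.

A shortest path of $X$ which starts outside $\ca F$ has no interior point in $\ca F$. Otherwise we could lift its two parts and apply $\iota$ to the first one, obtaining branching geodesics in $Z$. So $X\setminus\ca F$ is a geodesic space, and Theorem \ref{thm:glob} applies. We also see that $\ca F$ lies in a cut locus of $X$. Hence $\ca H^m(\ca F)=0$, and $\mu=\ca H^m$ by \eqref{eq:ahlfors}.

\emph{Step 2: $Z$ is $\mathrm{CBB}(0)$.} We have $\pa X\subset\ca F$. By \eqref{eq:ahlfors}, $X$ has volume density $\le1/2$ at each point of $\ca F$. Near a regular boundary point of $X$, interior points have density close to $1$, so $\ca F=\pa X$ there. A neighborhood is a topological half-space, and the double covering over its interior is trivial. Thus $Z$ is locally the double of $X$.

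Consequently the closed set $\ca E$ of points of $Z$ without a $\mathrm{CBB}(0)$ neighborhood has dimension $\le m-2$. Fix $p\notin\ca E$ and a bounded set of endpoints. For $y\in\ca E$, measure contraction toward $p$ shows that the endpoints whose geodesics from $p$ meet $B(y,\e)$ have measure $O(\mu(B(y,2\e))/\e)=O(\e^{m-1})$. So almost every geodesic from $p$ avoids $\ca E$, and Theorem \ref{thm:glob} applies again.

\emph{Step 3: $\iota\ne{\rm id}$.} Consider $m$-dimensional $\mathrm{CBB}(0)$ spaces satisfying \eqref{eq:ahlfors}. There is $\e_0>0$ such that a nontrivial isometric involution of such a space moves some point of each unit ball by more than $2\e_0$. Otherwise a sequence of balls and their quotients would have the same limit, although the volumes differ by a factor $2$.

Put $a_i(s)=\sup_{y\in B(x_i,s)}d(y,y^*)$. Lemma \ref{lem:inv} gives $a_i(r)>\e_0r$ for $r=r(x_i)$ and large $i$. If $\iota={\rm id}$, then $a_i(s_i)=o(s_i)$. As $a_i$ is nondecreasing, some $s_i'\in[r,s_i]$ satisfies $\e_0/2\le a_i(s_i')/s_i'\le\e_0$. The limit involution at scale $s_i'$ is nontrivial. The limit space is $\mathrm{CBB}(0)$, by Lemma \ref{lem:inv} if $s_i'/r$ is bounded and by Step 2 otherwise. This contradicts the choice of $\e_0$.
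\end{proof}

\section{Size of the fold set}\label{sec:fold}

\subsection{Reduction}
Theorem \ref{thm:est} reduces to a local statement.

\begin{thm}\label{thm:local}
There is $\delta=\delta(n,v)>0$ such that every $\delta$-controlled ball satisfies $\int_{B(o,t)}V\le Ct^{m-1}$.
\end{thm}

Let $\psi_s\ge0$ solve $(s^{-2}-\Delta)\psi_s=V$ on $\Sigma$, and consider the condition
\begin{equation}\label{eq:H}
\max\psi_s\le\sqrt s\qquad\text{for all }s\le\ell .
\end{equation}
The time change below follows Carron--Mondello--Tewodrose \cite{CMT}. We need in addition the exact exponent in Definition \ref{def:control}(2).

\begin{lem}\label{lem:time}
If \eqref{eq:NC} and \eqref{eq:H} hold with $\ell$ small, then all balls of radius $\le\ell$ are $C\sqrt\ell$-controlled, with one function $h\ge0$ on $\Sigma$.
\end{lem}

\begin{proof}
Put $\psi=\psi_\ell$ and $h=m^{-2}\log(1+2m^2\psi)$. Then
\[
\Delta h+m^2|\nabla h|^2=\frac{2(\ell^{-2}\psi-V)}{1+2m^2\psi}\le2\ell^{-3/2}-V .
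\]
By \eqref{eq:gauss},
\[
\Ric_{m+1}=\Ric_\Sigma-(\Delta h)g-(m-1)(m-2)\,dh^2\ge-2\ell^{-3/2}\bar g .
\]

For $s\le\ell$ put $\phi=s^{-2}(s^{-2}-\Delta)^{-1}\psi$. Then $\psi-\phi=(s^{-2}-\Delta)^{-1}(V-\ell^{-2}\psi)$, so $|\psi-\phi|\le2\sqrt s$. Also $|\phi|+s^2|L\phi|\le C\sqrt\ell$, so $|\nabla\phi|\le C\sqrt\ell/s$ by the gradient estimate. Choosing $s=d(x,y)^{2/3}\ell^{1/3}$, we get
\[
|h(x)-h(y)|\le C\sqrt\ell\,(d(x,y)/\ell)^{1/3}.
\]
Multiply the Riccati inequality by $s^2$ and integrate by parts, as in \cite{WW}:
\[
(\log J)'(s)\le\frac{m-1}s+\ell^{-3/2}s+\frac{2(m-2)}{s^2}\int_0^s\bigl(h(s')-h(s)\bigr)\,ds' .
\]
The last two terms are bounded by a function whose integral over $[0,300\ell]$ is at most $C\sqrt\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est} assuming Theorem \ref{thm:local}]
Since $\psi_s\le s^2\max V$, condition \eqref{eq:H} holds for some $\ell>0$ depending on $M$. Suppose it holds for some $\ell\le\ell_0$, where $\ell_0(n,v)$ is small. Then $\int_{B(x,t)}V\le Ct^{m-1}$ for all $x$ and all $t\le\ell$.

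The Gaussian upper bound gives $e^{tL}V\le Ct^{-1/2}$ for $t\le\ell^2$, and hence $e^{tL}V\le C/\ell$ for larger $t$. Since $(\ell^{-2}/2-L)\psi_\ell\le V$,
\[
\psi_\ell\le\int_0^\infty e^{-t/2\ell^2}e^{tL}V\,dt\le C\ell<\sqrt\ell .
\]
By continuity, \eqref{eq:H} holds with $\ell=\ell_0$. As $|\Pi|\le V+m$, the theorem follows for $t\le\ell_0$, and for $t\le1$ by covering.
\end{proof}

\subsection{The kink along the fold}
Fix a controlled ball $B(o,t)$, and let $\bar d$ be the distance of $\bar g$. For $q\in B(o,t)$ put
\[
f_q=\min\{\bar d(q,\cdot)^2/t,\ 100t\}.
\]
Extended by a constant, this function is $30$-Lipschitz on $\Sigma$ and satisfies $\Delta f_q\le C/t$. For a test function $\varphi$ set
\[
I(\varphi)=\frac1{\mu(B(o,t))}\int_{B(o,t)}\Bigl(\int_\Sigma\hat f_q\,\Delta\varphi\Bigr)\,d\mu(q).
\]

\begin{lem}\label{lem:kink}
Given $C_1$, there is $c_1>0$ with the following property. For each $\theta>0$ there is $\e>0$ such that the two assertions below hold. Let $B(o,t)$ be $\e$-controlled, let $y\in B(o,4t)$ be a fold point, and let $R(y)^{5/4}\le2s\le2\e t$. Let $\varphi\ge0$ be supported in $B(y,10s)$ with $\varphi+s|\nabla\varphi|+s^2|\Delta\varphi|\le C_1$. Then
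\begin{enumerate}
\item $I(\varphi)\le\theta s^{m-1}$;
\item $I(\varphi)\le-c_1s^{m-1}$ if $\varphi(y)\ge1/C_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a sequence of such data with $\e_i\to0$, and rescale by $s_i$. Since $r(y_i)\ll s_i$, Proposition \ref{prop:alex} applies. The points $y_i$ converge to a point $p\in\ca F$, and $Z$ is connected. Let $\varphi_i\to\varphi$.

For any $q_i$, a subsequence of $(f_{q_i}-f_{q_i}(y_i))/s_i$ converges to a function $\lambda b$, where $\lambda=\lim2\bar d(q_i,y_i)/t_i$. If $\lambda>0$, then $b$ is $1$-Lipschitz and decreases with unit speed along some ray from each point. So $b$ is concave and superharmonic.

By \eqref{eq:hat}, the functions $\hat f_{q_i}$, normalized in the same way, converge to $F=\lambda\min\{b,b\circ\iota\}$. Its Laplacian is a nonpositive measure, and
\begin{equation}\label{eq:flux}
s_i^{1-m}\int\hat f_{q_i}\Delta\varphi_i\longrightarrow\int_Z\varphi\,d(\Delta F)\le0 .
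\end{equation}
This proves (1).

Suppose there is no $c_1$ for which (2) holds. Then we can arrange that $\varphi(p)>0$ and $s_i^{1-m}I(\varphi_i)\to0$. By \eqref{eq:flux}, there are sets $Q_i\subset B(o_i,t_i)\setminus B(y_i,ct_i)$ with $\mu(Q_i)\ge ct_i^m$ on which the left side of \eqref{eq:flux} tends to $0$ uniformly.

Let $q_i\in Q_i$, and let $\gamma$ be a limit ray of $\bar g$-shortest paths from $y_i$ to $q_i$. Then $\lambda>0$ and $F$ is harmonic near $p$. So the differential $d_pF$ is harmonic on the cone $T_pZ$. From $b\le|\cdot,\gamma(1)|-1$ we get
\[
d_pF\le-\lambda\langle\cdot,\gamma'(0)\rangle ,
\]
with equality at the vertex. The right side is a multiple of a Busemann function, and hence superharmonic. By the minimum principle the two sides agree. Since $F$ is $\iota$-invariant, $\iota$ fixes $\gamma'(0)$. Therefore $\gamma\subset\ca F$.

Contract $Q_i$ toward $y_i$ along shortest paths, with ratio $s_i/t_i$. By Definition \ref{def:control}(2), the image has measure $\ge cs_i^m$. After rescaling, these images are bounded and accumulate only on $\ca F$. This contradicts $\ca H^m(\ca F)=0$.
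\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
By Lemma \ref{lem:small} we may assume $R(o)<20t$. Then $R\le40t$ on $B(o,10t)$. We will fix $\e$ from Lemma \ref{lem:kink}, and then take $\delta\ll\e$. In particular, on this ball $R^{5/4}$ is $\frac1{100}$-Lipschitz and at most $\e t$.

\emph{Step 1: a family of coverings.} For $0\le\sigma\le\e t$ define
\[
s_\sigma(x)=\min\Bigl\{\e t,\ \inf_y\bigl(\max\{R(y)^{5/4},\sigma\}+\tfrac1{100}d(x,y)\bigr)\Bigr\},
\]
where $y$ runs over the fold points of $B(o,6t)$. This function is $\frac1{100}$-Lipschitz and at least $\max\{R^{5/4},\sigma\}$.

Cover $B(o,5t)$ by balls $B(x_j,s_j)$, $s_j=s_\sigma(x_j)$, with the balls $B(x_j,s_j/5)$ disjoint. Neighboring radii are comparable, the overlap is bounded, and $\sum s_j^m\le Ct^m$. The cutoff functions give a partition of unity $\{\varphi_j\}$ on $B(o,4t)$ such that $\varphi_j$ is supported in $B(x_j,2s_j)$,
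\[
\varphi_j+s_j|\nabla\varphi_j|+s_j^2|\Delta\varphi_j|\le C_1,\qquad \varphi_j\ge1/C_1\ \text{ on }B(x_j,s_j).
\]
Call $j$ \emph{bad} if $B(x_j,4s_j)$ contains a fold point, and \emph{good} otherwise. Let $0\le\zeta\le1$ be $1/t$-Lipschitz, equal to $1$ on $B(o,2t)$ and to $0$ outside $B(o,3t)$. Put $\zeta_j=\zeta(x_j)$ and
\[
E(\sigma)=\sum_{j\ \rm bad}\zeta_js_j^{m-1},\qquad
\Gamma(\sigma)=\sum_{j\ \rm good}\zeta_js_j^{m-4/5}.
\]
The number $E^*=\sup_\sigma E(\sigma)$ is finite, because $\min R>0$.

\emph{Step 2: the flux inequality.} The function $\sum\zeta_j\varphi_j$ is $C/t$-Lipschitz. Integration by parts gives
\[
\sum\zeta_jI(\varphi_j)\ge-Ct^{m-1}.
\]
For good $j$, Lemma \ref{lem:transfer} gives $I(\varphi_j)\le C(s_j^{m-4/5}+s_j^m/t)$. For bad $j$, Lemma \ref{lem:kink}(1) gives $I(\varphi_j)\le\theta s_j^{m-1}$.

Moreover, a fold point of $B(x_j,4s_j)$ lies in some $B(x_k,s_k)$. For this bad index $k$, Lemma \ref{lem:kink}(2) gives $I(\varphi_k)\le-c_1s_k^{m-1}$. Each $k$ serves boundedly many $j$, and $\zeta_k\ge\zeta_j-Cs_j/t$. Choose $\theta\ll c_1$, which fixes $\e$. Summing, we obtain
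\begin{equation}\label{eq:E}
E(\sigma)\le Ct^{m-1}+C\,\Gamma(\sigma).
\end{equation}

\emph{Step 3: absorption.} The indices with $s_j=\e t$ contribute at most $C(\e)t^{m-1}$ to $\Gamma(\sigma)$. Group the others by $\sigma'/2<s_j\le\sigma'$, where $\sigma'=2^{-k}\e t$.

For such a $j$ there is a fold point $y$ with $R(y)^{5/4}\le2\sigma'$ and $d(x_j,y)\le200\sigma'$. In the covering with parameter $\sigma'$, this $y$ lies in a bad ball of radius comparable to $\sigma'$. Each such ball serves boundedly many $j$ of the group. So the group contributes at most $C\sigma'^{\,1/5}(E(\sigma')+t^{m-1})$, and
\[
\Gamma(\sigma)\le Ct^{m-1}+Ct^{1/5}E^* .
\]
Since $t\le\delta$, the last term can be absorbed in \eqref{eq:E}. Hence $E^*+\Gamma(0)\le Ct^{m-1}$.

\emph{Step 4: conclusion.} Take $\sigma=0$. If $j$ is bad, with fold point $y$, then $s_j\le2R(y)^{5/4}\ll R(y)$. Lemma \ref{lem:small} gives $\int\varphi_jV\le Cs_j^{m-1}$.

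If $j$ is good, then $V\le C-2m\Delta w$ and $w\le Cs_j^{8/5}$ by Lemma \ref{lem:width}. Integrating by parts, we get $\int\varphi_jV\le Cs_j^{m-2/5}$. Therefore
\[
\int_{B(o,t)}V\le C\bigl(E(0)+\Gamma(0)\bigr)\le Ct^{m-1}.
\]
This proves Theorem \ref{thm:local}, and with it Theorem \ref{thm:est}. \qed

\section{Structure of limit spaces}\label{sec:limit}

Constants in this section may depend on $D$. We know that \eqref{eq:H} holds with $\ell=\ell_0$. By Lemma \ref{lem:time}, each ball of radius $t\le\ell_0$ is $C\sqrt t$-controlled.

\begin{proof}[Proof of Theorem \ref{thm:blow}]
Suppose first that $R(x_i)/s_i$ is bounded. By \eqref{eq:depth} we may move $x_i$ to $\Sigma_i$. Proposition \ref{prop:alex}, with $t_i=\sqrt{s_i}$, shows that the two limits are $Z/\iota$ and a component of $Z$.

Otherwise we may assume $s_i/R(x_i)\to0$. The extended models converge to a $\mathrm{CBB}(0)$ space $Y$. The limit $X$ of $M_i/s_i$ is a convex subset and a $1$-Lipschitz retract of $Y$.

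Balls of radius $t$ in $Y$ have volume $\ge ct^n$. Indeed, if $\rho(x_i)$ is small, then $\rho(x_i)\ll R(x_i)$, and the ball of radius $R(x_i)/20$ contains a definite piece of the cylinder. We then use \eqref{eq:NC} and volume comparison. Deeper points are reached by a chain of interior balls along a shortest path to $\Sigma_i$.

If $X$ has interior in $Y$, then $\dim X=n$. If not, Lemma \ref{lem:inv} gives $\dim X=n-1$. Assertion (2) follows from the Gauss equation in the model.
\end{proof}

All these limits satisfy the conclusion of Theorem \ref{thm:contr} with one constant $C_2\ge1$. We transfer this to the manifolds by the usual filling argument (cf.\ \cite{Pe}).

\begin{lem}\label{lem:LGC}
Given $C_2$ and $k_0$, there is $\e>0$ with the following property. Let $P$ be a compact Riemannian manifold, possibly with boundary. Suppose that for all $y\in B^P(x,10C_2s)$ and $s'\le s$, the pointed space $(P/s',y)$ is $\e$-close to a space in which each ball contracts in the concentric ball $C_2$ times as large. Then each map $S^k\to B^P(x,s)$, $k\le k_0$, is null-homotopic in $B^P(x,4C_2s)$.
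\end{lem}

\begin{proof}
The conclusion holds when $s$ is small in terms of $P$. By induction on dyadic scales, we may use it at scales $\le s/2$ at all points of $B^P(x,5C_2s)$.

Triangulate $S^k$ finely, send the images of the vertices to the comparison space, and fill in skeleton by skeleton. Extend this map over the disk. Triangulate the disk finely, bring the vertices back to $P$, and fill in using the induction hypothesis. The boundary map is $C(C_2,k_0)\e s$-close to the given one. The same filling provides a small homotopy between them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) By Theorem \ref{thm:blow}, the manifolds and their boundaries are uniformly doubling below a uniform scale. This gives precompactness.

For small $s$, the set $\Sigma\cap B^M(x,s)$ is covered by boundedly many intrinsic $s$-balls. When $s\ll R(x)$, this follows by lifting an $s$-separated set to height $s$ in the extended model. Otherwise it follows from Lemma \ref{lem:chain}. So $\Sigma$ is covered by boundedly many intrinsic balls of a fixed radius.

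(2) By Lemma \ref{lem:LGC}, the spaces $M$ and $\Sigma$ are uniformly locally $k$-connected for each $k$. The limit $N$ is doubling, and hence finite-dimensional. By \cite{Pe}, sufficiently close members of such a family, and its finite-dimensional limits, are homotopy equivalent through Gromov--Hausdorff approximations. The inclusions $\Sigma_i\to M_i$ are $1$-Lipschitz, so they subconverge. The equivalences then commute with them up to homotopy, which gives the assertion for pairs.

(3) The functions $R$ subconverge to a function on $N$. If $R(x)>0$, the limit of the models is an $n$-dimensional Alexandrov space. Near $x$ it is conformal to $N$ with a Lipschitz factor.

Suppose $R(x)=0$. Then $x$ is a limit of points $p_i\in\Sigma_i$. We may assume that $p_i\to p\in C_0$ and that $d(p_i,p_i^*)\to a\in[0,\infty]$. By a diagonal argument, any tangent cone at $x$ is $Z/\iota$ as in Proposition \ref{prop:alex}, where a component $T$ of $Z$ is a tangent cone of $C_0$ at $p$. If $a>0$, then $\iota$ exchanges two components. If $a=0$, we can arrange that $\iota$ fixes the base point.

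By Definition \ref{def:control}(2), volume ratios at $p$ below scale $t$ are monotone up to a factor $1+C\sqrt t$. So they have a limit, and the volume ratios of $T$ at its base point are constant. By the equality case of volume comparison, $T$ is a metric cone.
\end{proof}

\section{Collapsing boundaries}\label{sec:collapse}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Here $\Sigma$ is a surface with $K_\Sigma\ge-V$. Put $\omega=V\vol$, and suppose
\[
\omega(B(x,s))\le\sqrt s\qquad(x\in\Sigma,\ s\le\ell)
\]
with $\ell$ small. We show that $\omega(B(o,t))\le Ct$ for all $t\le\ell$. By continuity, both bounds then hold up to an absolute scale.

\emph{Step 1: comparison.} This step is classical in the theory of surfaces \cite{AZ}. In polar coordinates $(s,\vartheta)$ around $p$, the Jacobi field $j$ satisfies
\[
sj'-j\le s\int_0^sVj
\]
before the cut locus. Integrating in $\vartheta$, we find that $s^{-2}\vol B(p,s)-C\sqrt s$ is nonincreasing.

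Let $\sigma\subset B(p,s)$ be a shortest path. For generic $p$, it meets each radial segment at most once and meets the cut locus in a null set. Along it $j|d\vartheta|$ is at most arclength. Hence the positive part of $(d(p,\sigma)^2/2)''-1$ has mass at most $s\,\omega(B(p,s))$.

So triangle and hinge comparison hold at scale $s$, with an error $O(s^{5/2})$ in squared distances. In particular $\Sigma$ is doubling, and these bounds persist, up to constants, at any fixed multiple of $\ell$. Blow-up limits are $\mathrm{CBB}(0)$ of dimension $\le2$. They have dimension $\le1$ when the area ratio tends to $0$, since a $2$-strainer forces definite area. Finally, the relative errors are summable over dyadic scales. Thus for two shortest paths from one point,
\begin{equation}\label{eq:mono}
d(\gamma_1(s),\gamma_2(s))/s\ \text{ is nonincreasing up to }C\ell^{1/4}.
\end{equation}

\emph{Step 2: if $\sigma\le\ell$ and $\vol B(x,\sigma)\ge v_0\sigma^2$, then $\omega(B(x,\sigma))\le C(v_0)\sigma$.} Here $\ell$ is small in terms of $v_0$. By Step 1, all smaller balls nearby have area ratio $\ge cv_0$. By Lemma \ref{lem:LGC} and Theorem \ref{thm:contr}, each small simple loop there bounds a disk of comparable diameter. By covering and Theorem \ref{thm:local}, it suffices to show that nearby balls $B(o',t')$ with $t'=c(v_0)\sigma$ are controlled.

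Take a smooth domain between $B(o',150t')$ and $B(o',200t')$, and let $G$ be its Dirichlet Green function with pole $z$. Fix $y$ and a regular value $a\in(0,G(y))$. The set $W=\{G>a\}$ is connected and contains $y$ and $z$.

Some circle of $\pa W$ has diameter $\ge c\,{\rm diam}\,W$. Otherwise small disks would close $W$ up to a whole component of $\Sigma$, of area less than $v_0\sigma^2$. Hence $\int_{\pa W}\phi\ge c$ for $\phi=1/\max\{d(z,\cdot),d(z,y)\}$. By the coarea formula,
\[
cG(y)\le\int_{\{G<G(y)\}}\phi|\nabla G|\le G(y)^{1/2}\Bigl(C\log\frac{Ct'}{d(z,y)}\Bigr)^{1/2}.
\]
So $G(y)\le C\log(Ct'/d(z,y))$. The Dirichlet solution of $\Delta h=-V$ therefore satisfies $0\le h\le C\sqrt\ell$. The metric $e^{2h}g$ has nonnegative curvature, and the ball is controlled.

\emph{Step 3: summation.} Fix a small absolute constant $v_0$. Let $\sigma(x)$ be the largest $s\le t$ such that all balls around $x$ of radius $\le s$ have area ratio $\ge v_0$. Cover $B(o,t)$ by balls $B(x_j,\sigma_j)$, $\sigma_j=\sigma(x_j)$, with the balls $B(x_j,\sigma_j/5)$ disjoint. By Step 2, it suffices to prove $\sum\sigma_j\le Ct$.

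Only boundedly many $\sigma_j$ equal $t$. Around each remaining $x_j$, the surface is close to a space of dimension $\le1$ at all scales from $\sigma_j/5$ to $2t$, by Step 1. For small $c$, we claim that the intervals with center $d(o,x_j)$ and radius $c\sigma_j$ have bounded overlap. This gives the required bound.

If the overlap were large, doubling would give three centers $y_1,y_2,y_3$ whose intervals meet and whose mutual distances are much smaller than their distance from $o$. Let $y_1,y_2$ be the closest pair. At the scale $d(y_1,y_2)$ the surface is close to a line or a half-line, and $d(o,\cdot)$ takes almost equal values at $y_1$ and $y_2$. So it is close to a line, and the shortest paths from $y_1$ and $y_2$ to $o$ run away from each other.

For one of these two points, say $y_2$, the shortest path to $y_3$ starts along the path to $o$. By \eqref{eq:mono}, we get $d(o,y_3)\le d(o,y_2)-d(y_2,y_3)/2$. This is impossible, since the intervals meet.

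\emph{Step 4: conclusion.} We have proved the estimate of Theorem \ref{thm:est}, and Step 1 holds below an absolute scale. A blow-up limit of the manifolds is either a limit of models, or of the form $Z/\iota$ by Lemma \ref{lem:chain}. In both cases it is $\mathrm{CBB}(0)$. The proof of Corollary \ref{cor:main}(1) now applies. It bounds the area, the number of components and $\omega(\Sigma)$. The Gauss--Bonnet theorem then bounds the Betti numbers of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Fix a small disk $U\subset\mathbb S^2$. On the circle bundle of Euler number $k\ge1$, choose a connection form $\vartheta$ whose curvature $f\,d\vol$ is supported in the interior of $U$. Near the zero section of the associated plane bundle, and everywhere over $\mathbb S^2\setminus U$, consider the metric
\[
g_{\mathbb S^2}+ds^2+(s-af^2s^3/6)^2\vartheta^2 ,
\]
where $s$ is the fiber radius and $a$ is a large constant.

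The zero section is totally geodesic. On it, the curvature of the plane spanned by $X+\xi$ and $X'+\xi'$, with $X,X'$ horizontal and $\xi,\xi'$ vertical, has numerator
\[
(X\wedge X')^2\pm3f\,(X\wedge X')(\xi\wedge\xi')+af^2(\xi\wedge\xi')^2\ge0
\]
(cf.\ \cite{SW}). So $K\ge-1$ on a thin tube $\{s\le\e_k\}$, and the boundary of this tube has $\Pi\ge-1$. Over $\mathbb S^2\setminus U$ the metric is the product with $\R^2$.

Fix a smooth function $\chi\ge0$ on $\mathbb S^2$ which is not identically zero, vanishes near $\bar U$, and satisfies $\Hess\chi\le g$. Put $M_k=\{s\le\e_k+\chi\}$. In the product region, $\Hess(s-\chi)\ge-g$ and $|\nabla(s-\chi)|\ge1$. So $\Pi\ge-1$ everywhere.

The diameters are bounded above and the volumes are bounded below, while $\pi_1(\pa M_k)=\mathbb Z/k$. For $n>4$, take the product with $\mathbb S^{n-4}$.
\end{proof}

\begin{thebibliography}{AKKLT}
\bibitem[AB]{AB} S. Alexander and R. Bishop, \emph{Thin Riemannian manifolds with boundary}, Math. Ann. 311 (1998).
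\bibitem[AZ]{AZ} A. D. Alexandrov and V. A. Zalgaller, \emph{Intrinsic geometry of surfaces}, Amer. Math. Soc., 1967.
\bibitem[AH]{AH} L. Ambrosio and S. Honda, \emph{Local spectral convergence in $RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).
\bibitem[AKKLT]{AKKLT} M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas and M. Taylor, \emph{Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem}, Invent. Math. 158 (2004).
\bibitem[BT]{BT} M. Bormann and D. Tewodrose, \emph{A Dynkin condition for manifolds with boundary}, arXiv:2605.31223.
\bibitem[BGP]{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).
\bibitem[CMT]{CMT} G. Carron, I. Mondello and D. Tewodrose, \emph{Kato meets Bakry--\'Emery}, arXiv:2305.07428.
\bibitem[De]{De} Q. Deng, \emph{H\"older continuity of tangent cones in $RCD(K,N)$ spaces and applications to nonbranching}, Geom. Topol. 29 (2025).
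\bibitem[FMY]{FMY} T. Fujioka, A. Mitsuishi and T. Yamaguchi, \emph{Lipschitz homotopy convergence of Alexandrov spaces II}, preprint, 2023.
\bibitem[GW]{GW} R. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem[Gr]{Gr} M. Gromov, \emph{Synthetic geometry in Riemannian manifolds}, Proc. ICM Helsinki, 1978.
\bibitem[JLZ]{JLZ} R. Jiang, H. Li and H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).
\bibitem[Ko]{Ko} S. Kodani, \emph{Convergence theorem for Riemannian manifolds with boundary}, Compositio Math. 75 (1990).
\bibitem[Kos]{Kos} N. Kosovski\u\i, \emph{Gluing of Riemannian manifolds of curvature $\ge\kappa$}, St. Petersburg Math. J. 14 (2003).
\bibitem[LN]{LN} N. Lebedeva and A. Nepechiy, \emph{Alexandrov regions}, arXiv:2609.36973.
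\bibitem[Li]{Li} N. Li, \emph{Globalization with probabilistic convexity}, J. Topol. Anal. 7 (2015).
\bibitem[LS]{LS} J. Lierl and K.-T. Sturm, \emph{Neumann heat flow and gradient flow for the entropy on non-convex domains}, Calc. Var. Partial Differential Equations 57 (2018).
\bibitem[MN]{MN} A. Mondino and A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Per]{Per} G. Perelman, \emph{Alexandrov's spaces with curvatures bounded from below II}, preprint, 1991; see also V. Kapovitch, \emph{Perelman's stability theorem}, Surv. Differ. Geom. 11 (2007).
\bibitem[Pe]{Pe} P. Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. 31 (1990).
\bibitem[P1]{P1} A. Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009).
\bibitem[P2]{P2} A. Petrunin, \emph{A globalization for non-complete but geodesic spaces}, Math. Ann. 366 (2016).
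\bibitem[P3]{P3} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surv. Differ. Geom. 11 (2007).
\bibitem[SW]{SW} M. Strake and G. Walschap, \emph{Connection metrics of nonnegative curvature on vector bundles}, Manuscripta Math. 66 (1990).
\bibitem[Wa]{Wa} F.-Y. Wang, \emph{Estimates of the first Neumann eigenvalue and the log-Sobolev constant on non-convex manifolds}, Math. Nachr. 280 (2007).
\bibitem[WW]{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. 83 (2009).
\bibitem[Wo]{Wo} J. Wong, \emph{An extension procedure for manifolds with boundary}, Pacific J. Math. 235 (2008).
\bibitem[YZ0]{YZ0} T. Yamaguchi and Z. Zhang, \emph{Inradius collapsed manifolds}, Geom. Topol. 23 (2019).
\bibitem[YZ1]{YZ1} T. Yamaguchi and Z. Zhang, \emph{Limits of manifolds with boundary I}, arXiv:2406.00970.
\bibitem[YZ2]{YZ2} T. Yamaguchi and Z. Zhang, \emph{Limits of manifolds with boundary II}, arXiv:2504.05497.
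\end{thebibliography}

\end{document}
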